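\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}

\title{Adaptive Massively Parallel Tree Contraction\\ in Optimal Rounds, Deterministically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller and Reif's \emph{tree contraction} is a basic method for solving problems on trees in parallel. Hajiaghayi, Knittel, Saleh and Su (ITCS'22) implemented a general form of it in the Adaptive Massively Parallel Computation (AMPC) model. With $O(n^\epsilon)$ memory per machine and $\widetilde O(n)$ total memory, their randomized algorithm takes $O(1/\epsilon^3)$ rounds. We reduce this to $O(1/\epsilon)$ rounds, which is optimal, and we remove the randomness. More generally, for every local memory $2\le S\le n$ and every $k\ge1$, we contract any tree deterministically in $O(\log_S n+k)$ rounds with $O(n\log^{(k)}n)$ total memory, where $\log^{(k)}$ is the $k$-fold logarithm. With randomness, $O(\log_S n)$ rounds and $O(n)$ total memory suffice. Adaptivity is used only to rank one linked list, and we prove that the iterated logarithm is unavoidable for deterministic list ranking algorithms that work by following pointers. The results apply to maximum weighted matching and independent set, expression evaluation, and tree isomorphism.
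\end{abstract}

\section{Introduction}

This paper determines the round complexity of \emph{tree contraction} in the adaptive massively parallel setting. Tree contraction, due to Miller and Reif~\cite{MR85}, evaluates a function of a rooted tree by repeatedly replacing small pieces with single vertices that summarize them. Its uses include expression evaluation, isomorphism testing~\cite{MR91} and dynamic programming. On a PRAM it takes $O(\log n)$ steps. It can be made work-optimal by a reduction to \emph{list ranking}, the problem of finding the position of every element of a linked list~\cite{ADKP89,GMT88}.

In the \emph{Massively Parallel Computation} (MPC) model, a machine holds $O(n^\epsilon)$ words, and one hopes for far fewer rounds. Bateni et al.~\cite{BBD18} solved a large class of dynamic programs on trees in $O(\log n)$ rounds. Gupta et al.~\cite{GLM23} gave a deterministic algorithm whose number of rounds is logarithmic in the diameter. For inputs given as edge lists, the \textsf{1-vs-2Cycle} conjecture stands in the way of further progress.

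The \emph{Adaptive} MPC (AMPC) model of Behnezhad et al.~\cite{BDE19} avoids this obstacle by letting a machine follow pointers within a round. They used random sampling to solve the cycle problem and to rank lists in $O(1/\epsilon)$ rounds. Charikar, Ma and Tan~\cite{CMT20} proved a matching lower bound for the cycle problem. Latypov et al.~\cite{LLMU23} studied total memory and, for fixed $\epsilon$, gave a randomized algorithm for forest connectivity with $O(k)$ rounds and $O(n\log^{(k)}n)$ total memory.

The closest work to ours is that of Hajiaghayi, Knittel, Saleh and Su~\cite{HKSS22}. They describe a problem by two black-box \emph{contracting functions}, one for connected sets and one for sibling leaves. Their main theorem solves every such problem in $O(1/\epsilon^3)$ AMPC rounds with $\widetilde O(n)$ total memory. If all degrees are at most $n^\epsilon$, they need only the first function and $O(1/\epsilon^2)$ rounds. The three factors of $1/\epsilon$ come from nested loops. Each phase of the general algorithm calls the bounded-degree algorithm, and each phase of the latter recomputes a preorder numbering by randomized list ranking. We know of no later improvement of either bound.

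\subsection{The AMPC Model}

Memory is measured in words of $\Theta(\log n)$ bits. We allow any integer local memory $2\le S\le n$. The usual setting is $S=n^\epsilon$, where $\log_S n=1/\epsilon$.

\begin{definition}
In the \textbf{AMPC model}, each machine has $O(S)$ words of memory, and the \textbf{total memory} is $S$ times the number of machines. There are hash tables $\HT_0,\HT_1,\ldots$ with keys and values of $O(1)$ words, and $\HT_0$ holds the input. In round $i$, a machine makes $O(S)$ reads from $\HT_{i-1}$, each of which may depend on the earlier answers, and $O(S)$ writes to $\HT_i$. No key is written twice in one round.
\end{definition}

Data that is needed later is copied forward in every round. Some versions of the model allow several values under one key~\cite{BDE19,CMT20}, and our algorithms run in those versions too. In MPC, machines can only send and receive messages, up to $O(S)$ words per machine and round. AMPC simulates MPC.

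No hidden constant in this paper depends on $S$, $\epsilon$ or $k$. Logarithms without a base are binary, $\log^{(0)}x=x$, and $\log^{(k)}x=\max\{1,\log\log^{(k-1)}x\}$. The least $k$ with $\log^{(k)}n=1$ is $\log^*n$.

\subsection{Our Contributions}

We work in the framework of~\cite{HKSS22}, whose definitions are recalled in \S\ref{sec:functions}. Our main result improves both of their general theorems.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $T$ be a degree-weighted tree with $n$ vertices, and let $P$ be a problem with a connected contracting function. If some vertex has more than $S$ children, assume that $P$ also has a sibling contracting function. In AMPC with $O(S)$ memory per machine, $P(T)$ can be computed
\begin{enumerate}
\item[(a)] deterministically in $O(\log_S n+k)$ rounds with $O(n\log^{(k)}n)$ total memory, for every $k\ge1$;
\item[(b)] with high probability in $O(\log_S n)$ rounds with $O(n)$ total memory.
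\end{enumerate}
Some such problems need $\Omega(\log_S n)$ rounds, even with randomness and any number of machines.
\end{restatable}

For $S=n^\epsilon$, the case $k=1$ already gives $O(1/\epsilon)$ deterministic rounds within the memory bounds of~\cite{HKSS22}. The case $k=\log^*n$ gives linear memory and $O(\log_S n+\log^*n)$ rounds. Thus for $S\le n^{1/\log^*n}$ a single deterministic algorithm is optimal in both rounds and memory. The lower bound is a direct use of the polynomial method of~\cite{RVW18,CMT20}. The upper bounds are the new part, and they have two ingredients.

The first ingredient shows that one numbering of the tree is enough. We cut the parenthesis string of $T$ into blocks of length $S,S^2,S^3,\ldots$ and read off all contractions in advance from the blocks in which each vertex opens and closes. Each scale then costs $O(1)$ rounds, whatever the degrees are, and no adaptivity is needed.

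\begin{restatable}{theorem}{thmmpc}\label{thm:mpc}
Let $T$ and $P$ be as in Theorem~\ref{thm:main}. If $T$ is given as a parenthesis string, then $P(T)$ can be computed deterministically in $O(\log_S n)$ MPC rounds with $O(S)$ memory per machine and $O(n)$ total memory.
\end{restatable}

One scale of our decomposition resembles the critical vertices and bridges of Gazit, Miller and Teng~\cite{GMT88} and the blockwise reduction of parenthesis strings by Kakehi et al.~\cite{KMEH06}. Gupta et al.~\cite{GLM23} also build a hierarchy of clusters before solving the problem. Their bound is logarithmic in the diameter even when the input is a parenthesis string.

The second ingredient produces the parenthesis string without randomness.

\begin{restatable}{theorem}{thmlist}\label{thm:list}
For every $k\ge1$, a list of $n$ elements can be ranked deterministically in $O(\log_S n+k)$ AMPC rounds with $O(S)$ memory per machine and $O(n\log^{(k)}n)$ total memory.
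\end{restatable}

We replace random sampling with a hierarchy of well-spaced sets built by Cole--Vishkin coin tossing~\cite{CV86}, in the spirit of locally consistent parsing~\cite{MSU97}. An element can find its level in this hierarchy cheaply on average. The difficulty is that the expensive elements are not known beforehand and may be concentrated on a few machines. We therefore give each job to all machines along a walk in an expander. The hitting property of such walks~\cite{AKS87} makes the fraction of unfinished jobs exponentially small in the length of the walk. As in~\cite{LLMU23}, the memory freed by one shrinking step then pays for an exponentially stronger step.

It is natural to ask for determinism, linear memory and $O(1/\epsilon)$ rounds together. We rule this out for \emph{walking algorithms} (Definition~\ref{def:walking}), in which list elements gather and leave information only by following pointers. Apart from the assignment of work to machines, the list ranking algorithm of~\cite{BDE19} and ours are both of this kind.

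\begin{restatable}{theorem}{thmwalk}\label{thm:walk}
Let $r$ and $B$ be positive integers. If a deterministic walking algorithm ranks every list of $n$ elements in $r$ rounds with at most $Bn$ visits per round, then $B\ge\frac1{80}\log^{(r)}(n/S)$.
\end{restatable}

\begin{remark}
For $S=n^\epsilon$ with $\epsilon$ fixed, we do not know whether an unrestricted deterministic algorithm can achieve linear memory and constantly many rounds. A negative answer would give a superconstant lower bound for deterministic linear-memory MPC, and we know of no bound of that kind for list ranking.
\end{remark}

Finally, we treat the following problems, for which~\cite{HKSS22} uses $O(1/\epsilon^2)$ or $O(1/\epsilon^3)$ rounds.

\begin{restatable}{theorem}{thmapps}\label{thm:apps}
The bounds (a) and (b) of Theorem~\ref{thm:main} hold for finding a maximum weighted matching, a maximum weighted independent set, a maximal matching and a maximal independent set of a tree, and for evaluating an arithmetic expression tree over a field whose elements take $O(1)$ words. Bound (b) holds for testing isomorphism of rooted trees.
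\end{restatable}

\subsection{Paper Outline}

Section~\ref{sec:prelim} defines contracting functions and our decomposition, and lists the known tools that we use. Section~\ref{sec:main} gives the contraction algorithm (\S\ref{sec:contract}), its reversal (\S\ref{sec:undo}), deterministic list ranking (\S\ref{sec:list}), the proof of the main theorem (\S\ref{sec:general}), and the bound for walking algorithms (\S\ref{sec:walk}). Section~\ref{sec:apps} contains the applications.

\section{Preliminaries}\label{sec:prelim}

The input is a rooted tree $T$ on $V=\{0,\ldots,n-1\}$, given by parent pointers. Siblings are ordered, by name if no other order is supplied. We write $\deg(v)$ for the number of children of $v$ and $T_v$ for the vertex set of its subtree. We may assume that $n$ exceeds a suitable absolute constant, since otherwise the input fits on one machine.

\subsection{Tree Contractions and Contracting Functions}\label{sec:functions}

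The next two notions come from~\cite{HKSS22}.

\begin{definition}
In a \textbf{degree-weighted tree}, each vertex $v$ carries a \textbf{weight} of $O(1+\deg(v))$ words.
\end{definition}

\begin{definition}
A \textbf{connected contracting function} $\C$ for a problem $P$ takes a connected set of vertices, with their weights and incident edges, and replaces it with one vertex $v$ whose weight has $O(1+\deg(v))$ words. A \textbf{sibling contracting function} $\R$ takes a set of leaves with a common parent and replaces it with one leaf whose weight has $O(1)$ words. Both leave the value of $P$ unchanged, and both run on one machine when the argument has $O(S)$ words. The value of $P$ on a one-vertex tree is computed locally.
\end{definition}

Call an input vertex \emph{big} if it has more than $S$ children in $T$, and \emph{small} otherwise. The weight of a big vertex may not fit on a machine, so it has to shrink as its children are merged. The storage format is left implicit in~\cite{HKSS22}, and we fix it as follows. The weight of a big vertex consists of a \emph{header} of $O(S)$ words and a \emph{label} of $O(1)$ words for each child edge. Any of these may be empty. A call to $\R$ reads the labels of the edges that it merges and writes the label of the new edge.

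Edges that survive a call keep their names, so weights can refer to them. Calls on disjoint sets touch disjoint data, so running them together is the same as running them one by one. We call $\R$ only on \emph{consecutive} children of a big vertex that has not yet been contracted, and it need not be defined elsewhere.

\subsection{Parenthesis Decomposition}\label{sec:decomp}

A depth-first traversal writes an opening parenthesis when it enters a vertex and a closing one when it leaves. Let $\tin(v)<\tout(v)$ be the positions, in $\{0,\ldots,2n-1\}$, of the parentheses of $v$. Any two intervals $[\tin(v),\tout(v)]$ are nested or disjoint.

Let $L=\lceil\log_S(2n)\rceil$. For $0\le j\le L$, cut the positions into $N_j=\lceil 2n/S^j\rceil$ \emph{$j$-blocks} of the form $[iS^j,(i+1)S^j)$. The \emph{$j$-type} of $v$ is the pair of $j$-blocks containing $\tin(v)$ and $\tout(v)$. The vertex is \emph{$j$-closed} if these blocks are equal, and \emph{$j$-open} otherwise. Descendants of a closed vertex are closed, and the root is $j$-open exactly when $j<L$.

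Two open vertices of the same type have intersecting intervals. Hence one is an ancestor of the other, and all vertices between them have that type too. The $j$-open vertices of one type therefore form a downward path, which we call a \emph{$j$-chain}. Its lowest vertex is a \emph{$j$-pivot}. Equivalently, a $j$-pivot is a $j$-open vertex that has no child of its own $j$-type.

\begin{definition}
For $j<L$, the \textbf{$j$-clusters} are the following sets.
\begin{itemize}
\item The singleton $\{p\}$, for each $j$-pivot $p$.
\item The \textbf{bridge} $T_u\setminus T_p$, for each $j$-chain with top vertex $u$ and pivot $p\ne u$.
\item The \textbf{bundles} of each $j$-pivot $p$. For each $j$-block that contains both parentheses of some child of $p$, the union of $T_c$ over all such children $c$ is a bundle.
\end{itemize}
The only $L$-cluster is $V$, which we count as a bundle that belongs to no pivot.
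\end{definition}

The parentheses of a bridge fill the intervals $[\tin(u),\tin(p))$ and $(\tout(p),\tout(u)]$, each of which lies in one block. So every vertex of the bridge that is not on the chain is closed. A bridge thus consists of the non-pivot vertices of its chain and the closed vertices whose lowest open ancestor is one of them. The bundles of $p$ partition the closed vertices whose lowest open ancestor is $p$. It follows that the $j$-clusters partition $V$.

The children in a bundle are consecutive, so the parentheses of a bundle fill one interval inside one block. Those of a singleton or a bridge fill two such intervals. We call all these intervals the \emph{runs} of level $j$. They partition the positions.

\subsection{Standard Tools}

\begin{fact}[Goodrich~\cite{Goo99}]\label{fact:sort}
In MPC, $O(n)$ records of $O(1)$ words can be sorted deterministically in $O(\log_S n)$ rounds with $O(n)$ total memory.
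\end{fact}

Segmented prefix sums have the same cost, using an $S$-ary tree of machines. Constantly many sorts and prefix sums give the usual batch operations on $O(n)$ records: lookup by key, aggregation by key, predecessor search, and making a prescribed number of copies of each record, $O(n)$ in total.

\begin{fact}[Cole and Vishkin~\cite{CV86}]\label{fact:cv}
Consider disjoint directed paths, properly colored with integers below $n$. There are an integer $\tau=\Theta(\log^*n)$, $\tau\ge2$, and a rule that selects a maximal independent set, such that the decision at a vertex depends only on the colored path within distance $\tau$ of it. Also, a proper coloring with $O(\log\log n)$-bit colors can be computed at each vertex from its own color and that of its successor.
\end{fact}

\begin{fact}[{\cite{AKS87}; see \cite[Theorem 3.6 and Section 8]{HLW06}}]\label{fact:exp}
There is a constant $d\ge2$ such that for every perfect square $M$ there is an explicit $d$-regular multigraph on $M$ vertices with the following property. For every set of at most $M/4$ vertices and every $D$, at most a $2^{-D}$ fraction of the $D$-step walks stay inside the set.
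\end{fact}

Here one takes a fixed power of the Margulis--Gabber--Galil graph whose nontrivial eigenvalues are at most $d/4$ in absolute value. A machine can follow its edges in either direction without any reads.

\section{Optimal-round Tree Contractions in AMPC}\label{sec:main}

\subsection{Contractions on Parenthesized Trees}\label{sec:contract}

Our algorithm has $L$ phases, and phase $j$ passes from the $(j-1)$-clusters to the $j$-clusters. We first show that there are few clusters, that the levels are nested, and that each cluster is assembled from few pieces.

\begin{lemma}\label{lem:count}
For any set of $t\ge1$ $j$-blocks, fewer than $2t$ $j$-chains have both blocks of their type in the set. There are at most $9N_j$ $j$-clusters.
\end{lemma}

\begin{proof}
Number the given blocks $1,\ldots,t$ from left to right. To a chain of type $(x,y)$ assign the nonempty set $\{x,\ldots,y-1\}$. These are the given blocks whose right boundary is crossed by the interval of any vertex of the chain. Since the intervals are nested or disjoint, the assigned sets form a laminar family. They are also distinct, so there are fewer than $2t$ of them.

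In particular there are at most $2N_j$ chains, and so at most $2N_j$ singletons and $2N_j$ bridges. For a bundle of a pivot $p$, consider the position just after its run. If this is not the first position of a block, then it is $\tout(p)$ or $\tin(u)$ for a child $u$ of $p$. In the last case $u$ is open, since otherwise it would belong to the bundle, and so $u$ is the top of a chain. Distinct bundles give distinct positions. Hence there are at most $N_j+2N_j+2N_j$ bundles.
\end{proof}

Every vertex is a $0$-pivot and none is an $L$-pivot. The $(j-1)$-type determines the $j$-type, so every $j$-pivot is a $(j-1)$-pivot. Thus each vertex has a unique $j$ for which it is a $(j-1)$-pivot but not a $j$-pivot. We say that it \emph{retires} in phase $j$. The \emph{core} of a $j$-bridge or $j$-bundle $Q$ is the collection of $(j-1)$-pivots and $(j-1)$-bridges contained in $Q$.

\begin{lemma}\label{lem:nest}
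Let $1\le j\le L$.
\begin{enumerate}
\item[(i)] Every $(j-1)$-cluster lies in one $j$-cluster. A $(j-1)$-bundle of $p$ lies in the $j$-cluster of $p$ if $p$ retires in phase $j$, and in a $j$-bundle of $p$ otherwise.
\item[(ii)] The core of a $j$-bridge or $j$-bundle has fewer than $8S$ members.
\item[(iii)] A vertex that retires in phase $j$ has at most $2S$ $(j-1)$-bundles.
\end{enumerate}
\end{lemma}

\begin{proof}
A bundle contains all children of its vertices, and so does a bridge, except for the pivot below it. Hence an edge joins two different $j$-clusters only if one of its ends is a $j$-pivot. A connected set without $j$-pivots therefore lies in one $j$-cluster. This applies to a $(j-1)$-bridge, and to a retiring vertex together with its $(j-1)$-bundles. If $p$ remains a pivot, each of its $(j-1)$-bundles lies in one $j$-block, and hence in one $j$-bundle of $p$. This proves (i).

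The parentheses of a $j$-cluster $Q$ lie in at most two $j$-blocks, and so in at most $2S$ $(j-1)$-blocks. By Lemma~\ref{lem:count}, fewer than $4S$ $(j-1)$-chains meet $Q$. Each contributes at most one pivot and one bridge, which proves (ii). The $(j-1)$-bundles of a retiring vertex lie in its $j$-cluster and occupy distinct $(j-1)$-blocks, which proves (iii).
\end{proof}

Algorithm~\ref{alg:contract} lists the contractions. A call on a single vertex is skipped.

\begin{algorithm}[ht]
\KwData{A degree-weighted tree $T$ with its parenthesis string, and contracting functions.}
\KwResult{$P(T)$.}
Compute the clusters of all levels and assign them to machines\;
\For{$j\leftarrow1$ \KwTo $L$}{
\textsc{Rake}: for each $p$ that retires in phase $j$, apply $\C$ to $p$ and the leaves that represent its $(j-1)$-bundles\;
\textsc{Compress}: for each $j$-bridge and $j$-bundle, apply $\C$ to each connected component of its raked core\;
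\textsc{Merge}: for each $j$-bundle of a big pivot, apply $\R$ to the leaves that now represent it\;
}
\KwRet{the value of $P$ on the remaining vertex}\;
\caption{\textsf{BlockContract}}\label{alg:contract}
\end{algorithm}

\begin{lemma}\label{lem:invariant}
After phase $j$, every $j$-pivot is still uncontracted and every $j$-bridge is one vertex. A $j$-bundle of a small pivot is represented by one leaf for each of its subtrees, and a $j$-bundle of a big pivot by a single leaf. After phase $L$, one vertex remains. Each \textsc{Rake} call, each raked core and each \textsc{Merge} call involves $O(S)$ words.
\end{lemma}

\begin{proof}
The description holds for $j=0$, where all clusters are singletons. Assume it for $j-1$, and let $Q$ be a $j$-bridge or $j$-bundle. By Lemma~\ref{lem:nest}(i), a $(j-1)$-bundle inside $Q$ either belongs to a retiring vertex of $Q$, or belongs to a $j$-pivot $p$ of which $Q$ is a bundle. \textsc{Rake} absorbs those of the first kind.

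If $Q$ is a bridge or $Q=V$, only the core of $Q$ is now left. It is connected, so \textsc{Compress} turns it into one vertex. If $Q$ is a bundle of $p$, each of its subtrees is either already represented by a leaf below $p$, or is a connected component of the core. \textsc{Compress} turns the latter into leaves. If $p$ is big, \textsc{Merge} joins all these leaves, which are consecutive children of $p$. No call contracts a $j$-pivot.

We now bound the sizes. After \textsc{Rake}, every child of a core member of $Q$ is another core member or the unique pivot below the bridge $Q$. So the core has fewer than $8S$ members and total degree at most $8S$. Each member $v$ is an output of $\C$ or an input vertex with its original degree, so its weight has $O(1+\deg(v))$ words. The core therefore takes $O(S)$ words.

In \textsc{Rake}, a small vertex has at most $S$ children. A big one has at most $2S$ bundle leaves by Lemma~\ref{lem:nest}(iii), and at most $8S$ other children by the degree bound just proved. In \textsc{Merge} there are fewer than $8S$ new leaves and at most $S$ old ones, one for each $(j-1)$-block.
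\end{proof}

It remains to route the data. Sorting in every phase would cost $O(\log_S^2n)$ rounds, so we compute all addresses beforehand in one batch.

\thmmpc*

\begin{proof}
\emph{Finding the clusters.} Prefix sums give the depth of the vertex of each parenthesis. After sorting by depth and position, matching parentheses are adjacent, and a predecessor search finds parents. So each vertex can learn its own positions and those of its parent and previous sibling. A vertex retires at the first level at which it is closed or shares its type with a child. One aggregation computes this level, and one lookup passes it to the children.

Level $L$ has one run, starting at $0$. For $j<L$, the start of each run is reported by one vertex $v$, using only the information just gathered.
\begin{itemize}
\item If $v$ is a $j$-pivot, its runs start at $\tin(v)$ and $\tout(v)$. If its parent has the same $j$-type, the second run of a bridge starts at $\tout(v)+1$.
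\item If $v$ is the top of a $j$-chain and not its pivot, the first run of a bridge starts at $\tin(v)$.
\item If $v$ is $j$-closed, its parent is a $j$-pivot, and its previous sibling is absent or has another $j$-type, then a bundle starts at $\tin(v)$.
\end{itemize}
The two runs of a bridge are matched by their level and type. By Lemma~\ref{lem:count} there are $O(n)$ runs over all levels. To generate them evenly, we count the reports of each vertex and make that many copies of its record. The $j$-cluster containing a given $(j-1)$-cluster is the owner of the last run of level $j$ that starts at or before the first position of that $(j-1)$-cluster. One batch of predecessor searches, with keys (level, position), finds it for all clusters of all levels.

\emph{Assigning machines.} Each vertex $v$ gets a \emph{home} of $O(1+\min\{\deg(v),S\})$ words. Prefix sums pack the homes into $O(n/S)$ machines. Each bridge and bundle of each level gets a machine of its own. There are none at level $0$, and $N_j\le4n/S^j$ for $j<L$, so this also takes $O(n/S)$ machines. By lookups, each bridge and bundle learns the machine of the cluster containing it on the next level. Each vertex learns the machine of the cluster into which it retires. Each vertex, bridge and bundle also learns the home, degree and retirement phase of the vertex just above it. So far we have used constantly many batch operations, and hence $O(\log_S n)$ rounds and $O(n)$ memory.

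\emph{Running a phase.} Between phases the data is placed as follows. A pivot's weight, or its header if it is big, is at its home. A bridge is on its machine. The bundle leaves of a small pivot are at the pivot's home, and a bundle leaf of a big pivot is on the bundle's machine. The label of an edge below a big pivot travels with the lower end of that edge.

In phase $j$, the children of each retiring big vertex first send their labels to its home, and the bundle leaves among them also send their weights. The homes perform \textsc{Rake}. Next, each raked vertex and each $(j-1)$-bridge moves to the machine of its $j$-cluster, as does each bundle leaf of a big pivot that does not retire. These machines perform \textsc{Compress} and \textsc{Merge}. Finally, new leaves below a small pivot move to its home, which receives at most one leaf per child during the whole algorithm.

By Lemma~\ref{lem:invariant}, every cluster machine handles $O(S)$ words and every home handles an amount proportional to its size. A phase thus takes $O(1)$ rounds, and there are $L=O(\log_S n)$ phases. All calls preserve the value of $P$, so the output is $P(T)$.
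\end{proof}

\subsection{Undoing the Contractions}\label{sec:undo}

Many problems ask for an answer at every vertex. As in~\cite{HKSS22}, we obtain it by undoing the calls. An \emph{annotation} of a vertex $v$ of an intermediate tree is a string of $O(1+\deg(v))$ words. An \emph{expansion rule} annotates the final vertex. Given the argument of a call and the annotation of its result, it also annotates every vertex of the argument, on one machine.

\begin{lemma}\label{lem:undo}
After Algorithm~\ref{alg:contract}, any expansion rule can be carried down to all input vertices in $O(\log_S n)$ MPC rounds with $O(n)$ total memory.
\end{lemma}

\begin{proof}
Each home makes at most one call and each cluster machine makes calls in only one phase, so all arguments can be kept. Run the phases backwards, and send each annotation back along the route that its vertex took. The size bounds for weights apply to annotations as well.
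\end{proof}

\subsection{Deterministic List Ranking}\label{sec:list}

The list elements have names $0,\ldots,n-1$, and each of $\lceil n/S\rceil$ machines \emph{owns} up to $S$ consecutive names. We maintain a doubly linked list of \emph{live} elements. Each stands for a segment of the original list that begins with it, and knows the length of that segment.

A \emph{merging step} chooses disjoint intervals of the live list and lets the first element of each absorb the others. An absorbed element records the step, its absorber, and their distance in the original list. Each element does so at most once, so its owner can keep the record. Once the live elements know their ranks, the merging steps can be undone in reverse order in $O(1)$ rounds each. The next lemma shows how short the list has to become.

\begin{lemma}\label{lem:finish}
Let $0<\gamma\le1$ be an absolute constant. If there are $O(n/S^\gamma)$ live elements, their ranks can be found in $O(\log_S n)$ rounds with $O(n)$ total memory.
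\end{lemma}

\begin{proof}
Let $b=\lceil S^\gamma\rceil$, so that $2\le b\le S$. Using prefix sums, give each of $O(n/S)$ machines $O(S/b)$ live elements. Every element starts with a pointer to its predecessor. In each round it follows $b$ pointers, stopping at the head, adds up their lengths, and points to the element reached. After $\lceil\log_b n\rceil$ rounds all pointers lead to the head.
\end{proof}

Halving the list needs no adaptivity. The following lemma packs short colors into words, an idea also used by Han~\cite{Han89}.

\begin{lemma}\label{lem:halve}
For every integer $t\ge1$, the list can be shortened to at most $n/2^t+2$ elements in $O(t\log\tau)$ rounds with $O(n)$ total memory.
\end{lemma}

\begin{proof}
Compute the $O(\log\log n)$-bit coloring of Fact~\ref{fact:cv}. Any $O(\tau)$ such colors fit in $O(1)$ words. By pointer doubling, each live element learns the colors within distance $\tau$ in $O(\log\tau)$ rounds, with $O(1)$ reads per round. This determines a maximal independent set. Each member absorbs the at most two non-members that follow it. Only the members and the head remain, so $m$ elements become at most $m/2+1$. Repeat $t$ times.
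\end{proof}

To shrink faster, we need to schedule work whose cost is unknown. A \emph{job} is a deterministic procedure, specified by its index, that reads the current table adaptively and outputs key-value pairs. Different jobs output different keys. The \emph{cost} of a job is at least $1$ and bounds its reads, its output and its working space.

\begin{lemma}\label{lem:schedule}
Suppose that $J$ jobs have total cost at most a known number $K$. Let $D\ge1$ be an integer with $d^D\le J$ and $Dd^DK/J=O(S)$. In $O(1)$ rounds and with $O(DK+S)$ total memory, we can deterministically write the outputs of all but at most $4J/2^D$ jobs. The other jobs write nothing.
\end{lemma}

\begin{proof}
Let $M$ be the least perfect square with $Md^D\ge J$. Then $Md^D\le4J$. Regard the vertices of the graph of Fact~\ref{fact:exp} as $M$ \emph{workers}. It has $Md^D$ walks of $D$ steps, and we identify job $i$ with the $i$-th walk. For $0\le t\le D$, copy $t$ of the job goes to the $t$-th vertex of its walk. A worker can enumerate its copies locally, by walking backwards and forwards from itself.

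Each worker runs its copies one after another until it has used a budget of $\beta=4(D+1)K/M$. We have $\beta\le4(D+1)d^DK/J=O(S)$. Placing $\max\{1,\lfloor S/\beta\rfloor\}$ workers on each machine takes $O(M\beta+S)=O(DK+S)$ total memory.

All copies together cost at most $(D+1)K$, so at most $M/4$ workers fail to finish. A job has no finished copy only if its walk stays among these workers. By Fact~\ref{fact:exp}, this happens for at most $Md^D/2^D\le4J/2^D$ jobs.

To avoid duplicate writes, a worker at first writes only a flag $(i,t)$ for each finished copy. In a second round we find the least flagged $t$ of each job, using $D+1$ reads per job. In a third round the worker holding that copy writes the output.
\end{proof}

Fix $\gamma=1/(8\log d)$ and $h_{\max}=\lfloor\gamma\log S\rfloor$. The next lemma is the main step. Its memory overhead is polynomial in $h$, while the factor that it gains is exponential in $h$.

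\begin{lemma}\label{lem:shrink}
Assume $\log S>(\log n)^{1/3}$, and let $1\le h\le h_{\max}$ be an integer. Suppose that there are at most $m$ live elements, where $m$ is known and $2^h\le m\le n$. In $O(1)$ rounds and with $O(n+\tau h^2m)$ total memory, one merging step leaves at most $36n/2^h$ live elements.
\end{lemma}

\begin{proof}
\emph{Well-spaced sets.} Distances in this proof count steps in the live list. Let $A_0$ be the set of live elements. Given $A_i$, join consecutive members whose distance is less than $2^{i+1}$. Let $A_{i+1}$ be the maximal independent set of the resulting paths selected by Fact~\ref{fact:cv}, with names as colors. The following hold for $i\le h$, by induction on $i$.
\begin{enumerate}
\item Members of $A_i$ are at distance at least $2^i$, and so $|A_i|\le m/2^i+1\le2m/2^i$. Indeed, two members of $A_{i+1}$ either are consecutive in $A_i$ and not joined, or have a member of $A_i$ between them.
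\item Every live element is at distance less than $2^{i+1}$ from $A_i$. Indeed, by maximality, passing to $A_{i+1}$ adds less than $2^{i+1}$ to this distance.
\item Membership in $A_i$ is determined by the list within distance $\rho_i=(\tau+1)2^{i+1}$. Indeed, membership in $A_{i+1}$ depends on $A_i$ within distance $(\tau+1)2^{i+1}=\rho_{i+1}-\rho_i$.
\end{enumerate}
The \emph{interval} of $v\in A_h$ consists of $v$ and the elements after it, up to but excluding the next member of $A_h$. By property 2, it has fewer than $2^{h+2}$ elements, and fewer than $2^{h+1}$ elements precede the first interval.

\emph{The work of an element.} A live element $v$ goes through $i=0,\ldots,h-1$ for as long as $v\in A_i$. In step $i$ it reads the list within distance $\rho_{i+1}$ and decides whether $v\in A_{i+1}$. If it reaches $A_h$, it reads within distance $\rho_h+2^{h+2}$ and finds its interval. It then outputs the records that absorb this interval, along with its own new length and successor. The total cost is
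\[
\sum_{i=0}^{h}|A_i|\cdot O(\tau2^i)=O(\tau hm).
\]

\emph{Scheduling.} Cut the names into $J=\lceil n/h\rceil$ groups of at most $h$. In one preliminary round, write down the live members of each group. Job $i$ reads the live members of group $i$ and does their work. The total cost is at most $K=O(n/h+\tau hm)$. Apply Lemma~\ref{lem:schedule} with $D=2h$. Its conditions hold because $d^D\le S^{1/4}\le J$ and
\[
Dd^DK/J=O(\tau h^3S^{1/4})=O(S),
\]
where we used the lower bound on $S$. The total memory is $O(DK+n)=O(n+\tau h^2m)$. In $O(1)$ further rounds the owners read the records, and each surviving element writes its name to its new successor.

At most $4J/4^h$ jobs are unfinished. Their groups contain at most $8n/4^h$ elements, whose intervals contain at most $32n/2^h$ elements. Every other survivor is in $A_h$ or precedes the first interval. There are at most $2n/2^h+2^{h+1}\le4n/2^h$ of those, since $4^h\le n$.
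\end{proof}

\thmlist*

\begin{proof}
Suppose first that $\log S\le(\log n)^{1/3}$. Lemma~\ref{lem:halve} with $t=\lceil\log S\rceil$ leaves $O(n/S)$ elements after $O(\log S\log\tau)=O(\log_S n)$ rounds. Lemma~\ref{lem:finish} then applies. In this case the total memory is $O(n)$.

Now let $\log S>(\log n)^{1/3}$, and write $\ell_i=\log^{(i)}n$. Define
\[
h_1=h_{\max},\qquad h_{i+1}=\lceil\log(\tau h_i^2)\rceil .
\]
Since $n$ is large, $h_2\le h_1$, and so the sequence is nonincreasing. We claim that $h_i\le8(\ell_i+\log\tau)$. This is clear for $i=1$. If it holds for $i$, then $h_i\le16\,\ell_i\log\tau$, and so
\[
h_{i+1}\le9+2\ell_{i+1}+3\log\tau\le8(\ell_{i+1}+\log\tau).
\]

Apply Lemma~\ref{lem:shrink} with $h=h_{k+1},h_k,\ldots,h_1$, in this order. For $i\le k$, the call with $h_i$ may take $m=\min\{n,36n/2^{h_{i+1}}\}$. This is at least $\sqrt n\ge2^{h_i}$, and $\tau h_i^2m\le36n$. So every call but the first uses $O(n)$ memory. For the first call there are two cases.
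\begin{itemize}
\item If $\ell_k\ge\tau^2$, take $m=n$. Then $\tau h_{k+1}^2=O(\sqrt{\ell_k}\log^2\ell_k)=O(\ell_k)$, so the call uses $O(n\ell_k)$ memory.
\item If $\ell_k<\tau^2$, then $\log^*n\le k+\log^*(\tau^2)$, which implies $\tau=O(k)$. Before the call, apply Lemma~\ref{lem:halve} with $t=\lceil2\log\tau\rceil$. This takes $O(\log^2\tau)=O(k)$ rounds and lets us take $m=\Theta(n/\tau^2)$. Since $h_{k+1}=O(\log\tau)$, the call uses $O(n)$ memory.
\end{itemize}
After $O(k)$ rounds, at most $36n/2^{h_{\max}}=O(n/S^\gamma)$ elements are live. Rank them by Lemma~\ref{lem:finish} and undo the merging steps.
\end{proof}

\subsection{Contractions on General Trees}\label{sec:general}

For the randomized bound we use the sampling step of Behnezhad et al.~\cite{BDE19}. We include a proof that covers all values of $S$.

\begin{lemma}\label{lem:random}
With high probability, a list can be ranked in $O(\log_S n)$ rounds with $O(n)$ total memory.
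\end{lemma}

\begin{proof}
The case $\log S\le(\log n)^{1/3}$ was settled deterministically above. Otherwise sample each element independently with probability $S^{-1/4}$, and let $\Lambda=\lceil S^{1/4}\log^2n\rceil$. Each sampled element $v$ absorbs the unsampled elements that directly follow it, stopping if its interval reaches $\Lambda$ elements. Let $Y_v$ be the size of this interval, and let $Y_v=0$ if $v$ is not sampled. Then $\mathbb{E}[Y_v]\le1$.

A machine makes $O(S+\sum_vY_v)$ reads and writes, where $v$ ranges over the names that it owns. The sum depends on at most $S\Lambda$ coins, and each coin changes it by at most $2\Lambda$. By McDiarmid's inequality, it exceeds $2S$ with probability at most $\exp(-S/(2\Lambda^3))=n^{-\omega(1)}$. Also, with probability $1-n^{-\omega(1)}$, there are at most $2n/S^{1/4}$ samples and any $\Lambda$ consecutive elements contain one. Then $O(n/S^{1/4})$ elements remain, and Lemma~\ref{lem:finish} applies.
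\end{proof}

\thmmain*

\begin{proof}
We link the $2n$ parentheses into an Euler tour~\cite{TV85}. The opening parenthesis of $v$ is followed by that of its first child, or by the closing parenthesis of $v$ if $v$ is a leaf. The closing parenthesis of a non-root vertex is followed by the opening parenthesis of its next sibling, or by the closing parenthesis of its parent if there is no next sibling. Sorting the vertices by parent yields these pointers. Ranking this list by Theorem~\ref{thm:list} or Lemma~\ref{lem:random} gives the parenthesis string, and Theorem~\ref{thm:mpc} then gives (a) or (b).

The lower bound follows~\cite{RVW18,CMT20}. Fix any tree, store one bit for each vertex under its own key, and let $P$ be the parity of these bits. Exclusive-or serves as both contracting functions. Suppose that machines make at most $cS$ reads per round, and fix the random coins.

We claim that for every key and every possible answer, the indicator that $\HT_i$ gives this answer is a polynomial of degree at most $(cS)^i$ in the input bits. This is clear for $i=0$. The indicator that a machine sees a given sequence of answers in round $i$ is a product of at most $cS$ indicators for $\HT_{i-1}$. Since no key is written twice, the event that a given pair is written is a disjoint union of such events. The indicator that a key is absent is one minus the sum of the others. This proves the claim.

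Averaging over the coins, the probability of output $1$ after $r$ rounds is a polynomial $f$ of degree at most $(cS)^r$. If the error is below $1/2$ on every input, then $f-1/2$ has nonzero correlation with the parity character, and so has degree at least $n$. Hence $r\ge\log n/\log(cS)=\Omega(\log_S n)$.
\end{proof}

The lower bound also holds when up to $S$ values may share a key, because the degree is then $S^{O(r)}$~\cite{CMT20}. The upper bounds also hold for an unrooted tree, which can first be rooted by ranking an Euler tour of its edges.

\subsection{A Barrier for Deterministic Linear Memory}\label{sec:walk}

We now show that the trade-off in Theorem~\ref{thm:list} is inherent in following pointers. The model below charges nothing for scheduling or for the size of what is read and written.

\begin{definition}\label{def:walking}
In a \textbf{walking algorithm}, every list element has a state, initially its own name and those of its predecessor and successor. In each round, every element \textbf{visits} up to $S$ elements in sequence and sees their states as of the start of the round. Its \textbf{log} consists of its own state and the states seen so far. The log determines whether it stops and whom it visits next, and it may visit only names that occur in the log. At the end of the round, each element adds its own log and the logs of its visitors to its state. The rank of an element must be determined by its final state.
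\end{definition}

The adversary repeatedly joins pieces of the list so as to force extra work, as in Burns's lower bound for leader election on rings~\cite{Bur80}. The budget eventually stops this process, and the pieces left over cannot see far into one another.

Let $\F$ be a family of disjoint nonempty sequences of names, called \emph{bricks}. A brick is \emph{$g$-deep} in a list if it is the middle one of $2g+1$ bricks that appear there consecutively. For $g\ge1$, call $\F$ \emph{$(j,g)$-tame} if the following hold after round $j$, in every list and for every $g$-deep brick $Y$ with neighboring bricks $X$ and $Z$.
\begin{enumerate}
\item[(T1)] The states of the elements of $Y$ are determined by $X,Y,Z$ and contain only names from $XYZ$.
\item[(T2)] Names from $Y$ occur only in states of elements of $XYZ$.
\end{enumerate}
The $n$ single names form a $(0,1)$-tame family.

\begin{lemma}\label{lem:tame}
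Consider a deterministic walking algorithm with at most $Bn$ visits per round. Let $y\ge1$ be an integer, let $y'=2^{40y}$, and suppose that $Bn/y'\ge4g$. If there is a $(j-1,g)$-tame family of at least $Bn/y$ bricks, then there is a $(j,g+S+2)$-tame family of at least $Bn/y'$ bricks.
\end{lemma}

\begin{proof}
Set aside $2g$ bricks as padding. Let $\F_0$ be the rest, so that $|\F_0|\ge Bn/(2y)$. For a concatenation $U$ of distinct bricks of $\F_0$, simulate round $j$ as follows. Give the elements outside the two end bricks of $U$ the states prescribed by (T1). Let each of them walk until it stops or asks to visit an end bricks's element. In the latter case we say that it \emph{escapes}. Let $c(U)$ be the number of visits made. In any list that contains $U$ with all its bricks $g$-deep, these visits really take place.

We build families $\F_i$ of disjoint concatenations of $3^i$ bricks. Call a triple $(X,Y,Z)$ of distinct members of $\F_i$ \emph{wild} if an element of $Y$ escapes in the simulation on $XYZ$. Take a maximal collection of disjoint wild triples, and let $\F_{i+1}$ consist of their concatenations. The unused members of $\F_i$ form a family $\U_i$ with no wild triple.

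By (T1), a walk advances at most one brick beyond those that it has already reached. So an element that escapes from $Y$ visits $3^i-1$ different bricks of $X$ or of $Z$. These visits are counted in none of $c(X)$, $c(Y)$ and $c(Z)$. Hence a wild triple satisfies
\[
c(XYZ)\ge c(X)+c(Y)+c(Z)+3^i-1 .
\]
For $i\ge1$ the gain is at least $1/5$ per brick. Every member of $\F_i$ therefore has at least $(i-1)/5$ visits per brick. Let $I=20y+1$, and consider a list that contains all members of $\F_I$ in a row, with $g$ padding bricks on each side. It causes at most $Bn$ visits, so $\F_I$ uses at most $Bn/(4y)$ bricks. Thus $\U_0,\ldots,\U_{I-1}$ together use at least $Bn/(4y)$ bricks, and one of them, say $\U$, satisfies
\[
|\U|\ge\frac{Bn}{4yI\,3^{20y}}\ge\frac{3Bn}{y'} .
\]
Here we used $12yI\le252y^2\le2^{8y}$ and $3^{20}\le2^{32}$. Concatenate the members of $\U$ in pairs. This gives at least $Bn/y'$ \emph{new bricks}.

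Let $Y$ be a new brick that is $(g+S+2)$-deep, with new neighbors $X$ and $Z$. All old bricks within $S+2$ new bricks of $Y$ are $g$-deep. Suppose that the round-$j$ log of an element $v$ contains a name from $Y$. That name occurs in one of the states in the log, the name of that state's element occurs in an earlier state, and so on back to $v$. There are at most $S+1$ links in this sequence, and by (T2) each moves by at most one old brick. So $v$ lies within $S+1$ old bricks of $Y$.

Hence the member of $\U$ containing $v$ and its two neighboring members consist of $g$-deep bricks. This triple is not wild, so it determines the log of $v$ and contains all names in that log. In particular the triple meets $Y$, and so it lies inside $XYZ$.

It follows that $X,Y,Z$ determine which logs contain a name from $Y$, and what these logs are. Such logs contain only names from $XYZ$ and are delivered only within $XYZ$. Every log delivered to an element of $Y$ is one of them. Together with the tameness of the old family, this proves (T1) and (T2) after round $j$.
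\end{proof}

\thmwalk*

\begin{proof}
Let $y_0=B$, $y_{j+1}=2^{40y_j}$ and $g_j=1+j(S+2)$. Suppose that $n/y_r\ge4g_r$. Then $r$ applications of Lemma~\ref{lem:tame} give an $(r,g_r)$-tame family of at least $4g_r\ge2g_r+2$ bricks. Take one list that starts with $2g_r+1$ of them, and another that starts with one more brick followed by the same $2g_r+1$. An element of the middle brick has the same final state in both lists but different ranks, a contradiction.

So $n<4g_ry_r$. Since $g_r\le3rS$ and $r\le y_{r-1}$, we get $n/S<12ry_r\le2^{80y_{r-1}}$. Also $80y_{j+1}\le2^{80y_j}$ for every $j$. Taking logarithms $r$ times gives $\log^{(r)}(n/S)\le80B$.
\end{proof}

For fixed $\epsilon<1$ and $S=n^\epsilon$, a deterministic walking algorithm with $O(n)$ visits per round thus needs $\log^*n-O(1)$ rounds. Random sampling needs only $O(1/\epsilon)$.

\section{Applications}\label{sec:apps}

We derive all parts of Theorem~\ref{thm:apps} from one pair of contracting functions. As in~\cite{HKSS22}, a contracted vertex stores a reduced copy of the piece that it replaces.

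\subsection{Bilinear Recurrences}

Fix a commutative semiring $\mathbb K$ and a constant $q$, and assume that all scalars that arise take $O(1)$ words. In a \emph{bilinear recurrence}, each leaf $v$ has a given value $x_v\in\mathbb K^q$. A vertex $v$ with children $c_1,\ldots,c_t$ has the value
\[
x_v=\Phi_v(x_{c_1}\star_v\cdots\star_v x_{c_t}).
\]
Here $\Phi_v$ is a linear map on $\mathbb K^q$, and $\star_v$ is a bilinear product on $\mathbb K^q$ that is associative if $t>2$.

\begin{lemma}\label{lem:bilinear}
All values of a bilinear recurrence can be computed within the bounds (a) and (b) of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
A contracted vertex without children stores its value. One with $t\ge1$ children stores a formula for its value in which each child's value appears once. The formula has $t-1$ binary bilinear gates and a matrix on each wire, so it takes $O(t)$ words.

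The function $\C$ substitutes the formulas of its argument into one another and evaluates all constant subformulas. It replaces each gate that has one constant input with a matrix, and multiplies consecutive matrices. The result has the required form. The function $\R$ multiplies the values of consecutive leaves below $p$ using $\star_p$, a copy of which is kept in each edge label. This is valid because a big vertex has more than two children, so $\star_p$ is associative.

To obtain all values, annotate each vertex with its own value and those of its children. A call is undone by evaluating the formulas in its argument, and Lemma~\ref{lem:undo} applies.
\end{proof}

\subsection{Matching, Independent Set, Expressions and Isomorphism}

Edge and vertex weights below are nonnegative integers bounded by a polynomial in $n$.

\thmapps*

\begin{proof}
\emph{Matching and independent set.} Use the $(\max,+)$ semiring with $q=2$. For matching, let $\omega_v$ be the weight of the edge above $v$, or $0$ at the root. Coordinates $0$ and $1$ of $x_v$ are the optimum for $T_v$ with this edge unused and used, respectively. Take
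\[
y\star z=(y_0+z_0,\ \max\{y_0+z_1,\,y_1+z_0\}),\qquad
\Phi_v(y)=(\max\{y_0,y_1\},\ y_0+\omega_v).
\]
For independent set, let $\omega_v$ be the weight of $v$. Coordinates $0$ and $1$ are the optimum for $T_v$ when the parent of $v$ is outside and inside the set, respectively. Take
\[
y\star z=(y_0+z_0,\ y_1+z_1),\qquad
\Phi_v(y)=(\max\{y_0,\,y_1+\omega_v\},\ y_0).
\]
In both cases a leaf's value is $\Phi_v$ applied to the unit of $\star$, and the optimum is coordinate $0$ at the root.

To recover a solution, annotate a vertex with one coordinate for its own value and one for each child's value, starting with coordinate $0$ at the final vertex. The corresponding coefficient of its formula is the best weight attainable inside the contracted piece under these choices. To undo a call, choose coordinates on the edges of its argument that attain this coefficient, by sequential dynamic programming. The coordinates on the boundary are already fixed, so different calls make consistent choices. The final coordinates specify the matching. They also specify the independent set, where a leaf is taken exactly when its parent is not. With unit weights these solutions are maximum, and hence maximal.

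\emph{Expressions.} Consider a binary tree with operations $+,-,\times,\div$ and no division by zero. Represent $a/b$ by the pair $(a,b)$. The operations map $(a,b)$ and $(a',b')$ to $(ab'\pm a'b,\,bb')$, $(aa',\,bb')$ and $(ab',\,ba')$, all of which are bilinear.

\emph{Isomorphism.} We use the polynomial of Miller and Reif~\cite{MR91}, with variables indexed by depth. For $v$ at depth $i$, let $F_v=\prod_c(z_i-F_c)$, where $c$ ranges over the children of $v$. The polynomials $F_c$ do not involve $z_i$, so by unique factorization $F_v$ determines their multiset. By induction, two rooted trees are isomorphic exactly when their root polynomials agree. This holds over any field, and the degrees are at most $n$.

Evaluate both polynomials at one random point of a prime field of size $\Theta(n^{\alpha+1})$, for any fixed $\alpha>0$. By the Schwartz--Zippel lemma, distinct polynomials agree there with probability $O(n^{-\alpha})$. Depths come from prefix sums on the parenthesis string, and a lookup distributes the values $z_i$. Set $z_{-1}=0$ and $x_v=(z_{i-1}-F_v,\,1)$. This is a bilinear recurrence with the coordinatewise product and $\Phi_v(y)=(z_{i-1}y_1-y_0,\ y_1)$, so Lemma~\ref{lem:bilinear} applies.
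\end{proof}

\end{document}
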